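\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Equilibrium correlation function of an electron interacting with optical phonons and low-temperature polaron mobility at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An exact homogeneous equation is derived for the slow part of the equilibrium velocity correlation function of the Fr\"ohlich polaron. It retains all initial correlations, and its kernel carries the thermal phonon number $N$ as a factor. The kernel is evaluated in the first order in $N$ and to all orders in the coupling constant $\alpha$. The low-temperature mobility is then found to be fixed by the zero-temperature spectrum alone: $\mu\simeq e^{\beta}\sqrt{m^*}/\bigl(2\sum_jP_j^2\sqrt{m_j}\bigr)$. Here $\beta=1/T$, $m^*$ is the polaron mass, and $P_j$, $m_j$ are the momenta and curvature masses of the points where discrete bands touch the one-phonon continuum. The first correction is of relative order $\sqrt T$, and its coefficient is obtained for general $\alpha$. At weak coupling this correction equals $4\alpha/(3\sqrt{\pi\beta})$, and the leading term reduces to that of Langreth and Kadanoff. The three times larger mobility found in other works is traced to the omission of phonon re-emission.

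\medskip
PACS number(s): 05.30.-d, 71.38.-k
\end{abstract}

\section{Introduction}

A kinetic equation for a subsystem in a heat bath is usually obtained under two restrictions: the initial state is a product, and the interaction is weak. For equilibrium correlation functions the first restriction can be lifted. Los \cite{Los16} absorbed the correlations of the Gibbs state into the kernel of an exact homogeneous equation (see also \cite{Los24}). The second restriction remains, because that kernel is used through its expansion in the interaction.

The Fr\"ohlich polaron is the standard test of such methods. We set $\hbar$, $k_B$, the electron charge, the band mass and the phonon frequency equal to unity. For $\beta\gg1$ and $\alpha\ll1$ the Boltzmann equation gives the mobility $e^\beta/2\alpha$ \cite{HS,Kadanoff}. The path-integral result \cite{FHIP} differs from it by the factor $3/2\beta$. A value three times the Boltzmann one was obtained in \cite{Los84,SB}, and \cite{Los16} added to it an exponentially small correction from initial correlations. Langreth and Kadanoff \cite{LK} summed the diagrams of the next order and found
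\begin{equation}
\mu=\frac{e^\beta}{2\alpha}\Bigl(1-\frac\alpha6\Bigr).\label{LK}
\end{equation}

At intermediate coupling the available formulas rest on trial states or on Feynman's oscillator model \cite{LP,Schultz,Kadanoff,Langreth}. These works and \cite{LK} established the physical picture used below: a slow polaron is scattered by thermal phonons elastically and resonantly. The strong-coupling limit was studied separately in \cite{VME}. Diagrammatic Monte Carlo gives the mobility at intermediate temperatures, but loses accuracy in the exponential regime \cite{Mishchenko}. To our knowledge, the coefficient of $e^\beta$ has not been determined for general $\alpha$.

The zero-temperature spectrum is better understood. At every total momentum the continuum begins at $E_0+1$, where $E_0$ is the ground-state energy. For every $\alpha>0$ the lowest band reaches the continuum at a finite momentum \cite{Schmidt}. Threshold theory and Monte Carlo data show that it does so with a horizontal tangent \cite{PS}. At small $\alpha$ there is no other discrete band \cite{Mitrouskas}, while at large $\alpha$ there are many \cite{MS}.

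In this paper we express the low-temperature mobility at arbitrary coupling through these end points. We first obtain an exact homogeneous equation whose kernel is proportional to $N=(e^\beta-1)^{-1}$. Its leading term is a collision integral with the exact polaron--phonon amplitude, as anticipated by the quasiparticle picture. We then show that at low temperature all vertex and renormalization factors drop out of this integral. This gives the main result, Eq.~(\ref{main}), including a correction proportional to $\sqrt T$.

The derivation is at the level of kinetic and scattering theory, and is not a mathematical proof. Section 2 is exact. After it we make three assumptions.
\begin{enumerate}
\item Higher orders in $N$ in the kernel remain small at low frequency, as in the usual kinetic theory of a dilute three-dimensional gas.
\item Ordinary scattering theory holds near the one-phonon threshold: the scattering states are complete and the effective-range expansion is valid.
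\item The value of $\alpha$ is generic: the end points are finite in number, nondegenerate, and lie at nonzero momenta.
\end{enumerate}

\section{Exact equation for the correlation function with a kernel proportional to the phonon number}

The Hamiltonian is
\begin{equation}
H=\frac{\mathbf p^2}{2}+\int d\mathbf k\,b^+_{\mathbf k}b_{\mathbf k}
+\int d\mathbf k\,v_{\mathbf k}\bigl(e^{i\mathbf{kr}}b_{\mathbf k}+e^{-i\mathbf{kr}}b^+_{\mathbf k}\bigr),
\qquad v_{\mathbf k}^2=\frac{\alpha}{2\sqrt2\,\pi^2k^2}.
\end{equation}
A finite volume and an ultraviolet cutoff are implied in the intermediate steps. The final formulas are finite without them. With the Gibbs operator $\rho=e^{-\beta H}/\mathrm{Tr}\,e^{-\beta H}$ of the whole system, the Kubo formula reads
\begin{equation}
\mathrm{Re}\,\mu(\omega)=\frac2\omega\tanh\frac{\beta\omega}{2}\int_0^\infty dt\,\cos\omega t\;\mathrm{Re}\,C(t),
\qquad C(t)=\mathrm{Tr}\,[\rho\,p_z(t)p_z].\label{kubo}
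\end{equation}

Let us regard operators as vectors with the scalar product $(X,Y)=\mathrm{Tr}\,X^+Y$, and put $LX=[H,X]$. Then $C(t)=(p_z\rho^{1/2},e^{-iLt}p_z\rho^{1/2})$. The superoperators $A_{\mathbf k}X=b_{\mathbf k}X$ and $B_{\mathbf k}X=Xb^+_{\mathbf k}$ form two independent sets of Bose annihilation operators. We apply to them the thermal Bogoliubov transformation \cite{TU},
\begin{equation}
UA_{\mathbf k}U^{-1}=\sqrt{1+N}A_{\mathbf k}+\sqrt NB^+_{\mathbf k},\qquad
UB_{\mathbf k}U^{-1}=\sqrt{1+N}B_{\mathbf k}+\sqrt NA^+_{\mathbf k}.\label{U}
\end{equation}
It is unitary and acts only on the phonon variables. It leaves the free-phonon part of $L$ unchanged, and turns the square root of the free-phonon Gibbs operator into the vacuum projector.

All operators that we need commute with the total momentum, and $U$ preserves this property. Such an operator is a family $X(\mathbf P)$ of operators in the phonon space, and the trace includes an integral over $\mathbf P$. The electron momentum becomes $\mathbf P-\mathbf P_f$, where $\mathbf P_f=\int d\mathbf k\,\mathbf k\,b^+_{\mathbf k}b_{\mathbf k}$. The factor $e^{i\mathbf{kr}}$ only shifts $\mathbf P$ by $\mathbf k$. Inserting (\ref{U}) into $L$, we get
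\begin{equation}
\mathcal L=ULU^{-1}=\mathcal L_0+\sqrt N\,\mathcal L_1,
\end{equation}
where
\begin{align}
(\mathcal L_0X)(\mathbf P)&=[H(\mathbf P),X(\mathbf P)],\nonumber\\
H(\mathbf P)&=\tfrac12(\mathbf P-\mathbf P_f)^2+\int d\mathbf k\,\bigl[b^+_{\mathbf k}b_{\mathbf k}+\sqrt{1+N}\,v_{\mathbf k}(b_{\mathbf k}+b^+_{\mathbf k})\bigr],\nonumber\\
(\mathcal L_1X)(\mathbf P)&=\int d\mathbf k\,v_{\mathbf k}\bigl[X(\mathbf P-\mathbf k)b_{\mathbf k}-b^+_{\mathbf k}X(\mathbf P-\mathbf k)\nonumber\\
&\hspace{22mm}+X(\mathbf P+\mathbf k)b^+_{\mathbf k}-b_{\mathbf k}X(\mathbf P+\mathbf k)\bigr].\label{L}
\end{align}
Thus $\mathcal L_0$ contains the whole zero-temperature polaron problem and conserves $\mathbf P$. Only the term with $\sqrt N$ can change $\mathbf P$.

The vector $\Omega=U\rho^{1/2}$ contains all initial correlations and satisfies $\mathcal L\Omega=0$. For any function $\varphi(\mathbf P)$ we therefore have, exactly,
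\begin{equation}
\mathcal L(\varphi\Omega)=\sqrt N\,F_\varphi,\qquad
F_\varphi=\mathcal L_1(\varphi\Omega)-\varphi\,\mathcal L_1\Omega.\label{F}
\end{equation}
We take as relevant the vectors $\varphi\Omega$ with $\varphi$ vanishing outside a ball $P<p_0$, to be chosen below. Their scalar product is
\begin{equation}
\langle\varphi,\varphi'\rangle=\int d\mathbf P\,w(P)\,\bar\varphi\varphi',\qquad w(P)=\mathrm{Tr}\,\Omega(\mathbf P)^2 .
\end{equation}
Let $\mathcal P$ be the orthogonal projector on these vectors, and $\mathcal Q=1-\mathcal P$. In the occupation-number basis $\Omega(\mathbf P)$ is real and symmetric. By (\ref{L}), $\mathcal L$ maps symmetric families to antisymmetric ones. Hence $\mathcal{PLP}=0$.

Define $\varphi_t$ by $\varphi_t\Omega=\mathcal Pe^{-i\mathcal Lt}\varphi_0\Omega$. The irrelevant part vanishes at $t=0$. Eliminating it by Mori's procedure \cite{Mori} and using (\ref{F}), we obtain
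\begin{equation}
\frac{\partial\varphi_t}{\partial t}=-N\int_0^td\tau\,K(\tau)\varphi_{t-\tau},\qquad
\langle\varphi,K(\tau)\varphi'\rangle=(F_\varphi,e^{-i\mathcal{QLQ}\tau}F_{\varphi'}).\label{exact}
\end{equation}

To return to $C(t)$, we split the current vector as $(P_z-P_{f,z})\Omega=u\Omega+Y$, with $\mathcal PY=0$. Put $G=(s+i\mathcal{QLQ})^{-1}$ and denote Laplace transforms by a hat. Block inversion of $s+i\mathcal L$ gives
\begin{align}
\hat C(s)&=(Y,GY)+\bigl\langle u_L,[s+N\hat K(s)]^{-1}u_R\bigr\rangle,\label{block}\\
\langle\varphi,u_R\rangle&=\langle\varphi,u\rangle-i\sqrt N(F_\varphi,GY),\qquad
\langle u_L,\varphi\rangle=\langle u,\varphi\rangle-i\sqrt N(Y,GF_\varphi).\nonumber
\end{align}

Equations (\ref{exact}) and (\ref{block}) hold at all times, couplings and temperatures. Like the equation of \cite{Los16}, Eq.~(\ref{exact}) is homogeneous and uses no factorization of $\rho$. The difference is that its small parameter is $N$, so no expansion in $\alpha$ is needed.

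\section{Polaron interacting with a dilute gas of thermal phonons}

We now let $\beta\to\infty$ at fixed $\alpha$, and replace $1+N$ by unity in $H(\mathbf P)$. Let $\psi_{\mathbf p}$ be the real normalized ground state of $H(\mathbf p)$. Its energy is $E_p=E_0+p^2/2m^*+O(p^4)$, and we write $\Pi_{\mathbf p}=|\psi_{\mathbf p}\rangle\langle\psi_{\mathbf p}|$. We fix $p_0$ so small that $E_{p_0}$ lies below all excited states, at all momenta.

In $e^{-\beta H/2}$ each thermal phonon carries a factor $e^{-\beta/2}$. The transformation $U$ removes the phonons that do not interact with the electron. The remaining ones, and the excited discrete states, give exponentially small terms. Therefore, for $P<p_0$,
\begin{equation}
\Omega(\mathbf P)\simeq\sqrt{w(P)}\,\Pi_{\mathbf P},\qquad w(P)\propto e^{-\beta E_P},\qquad u\simeq\frac{\partial E_P}{\partial P_z}.\label{Omega}
\end{equation}
The last relation is the Hellmann--Feynman formula.

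To find the kernel in the leading order, we use (\ref{Omega}), replace $\mathcal{QLQ}$ by $\mathcal L_0$, and let $s\to+0$. This neglects overlapping and repeated collisions (assumption 1). A collision lasts a time that grows as a power of $\beta$, while the time between collisions grows as $e^\beta$. The expansion parameter is thus exponentially small. Since $F_\varphi$ is antisymmetric, its spectrum is even in frequency. There is then no principal-value term, and
\begin{equation}
\langle\varphi,\hat K\varphi\rangle=\pi\bigl(F_\varphi,\delta(\mathcal L_0)F_\varphi\bigr).\label{golden}
\end{equation}

We need the matrix elements of $F_\varphi$ between states of equal energy. They all follow from the commutation relation
\begin{equation}
H(\mathbf P)b^+_{\mathbf k}=b^+_{\mathbf k}[H(\mathbf P-\mathbf k)+1]+v_{\mathbf k}\label{pull}
\end{equation}
and its adjoint. Let $R_{\mathbf P}(z)=[H(\mathbf P)-z]^{-1}$. The adjoint relation gives
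\begin{equation}
b_{\mathbf k}\psi_{\mathbf q}=-v_{\mathbf k}R_{\mathbf q-\mathbf k}(E_q-1)\psi_{\mathbf q}.\label{bpsi}
\end{equation}
By (\ref{pull}), the scattering state with an incident polaron $\mathbf p$ and a phonon $\mathbf P-\mathbf p$ is
\begin{equation}
\Psi_{\mathbf p}=b^+_{\mathbf P-\mathbf p}\psi_{\mathbf p}-v_{\mathbf P-\mathbf p}R_{\mathbf P}(E_p+1+i0)\psi_{\mathbf p}.
\end{equation}
Applying (\ref{pull}) once more, we find
\begin{equation}
\langle b^+_{\mathbf P-\mathbf q}\psi_{\mathbf q}|\Psi_{\mathbf p}\rangle=\delta(\mathbf q-\mathbf p)+\frac{\mathcal T(\mathbf q,\mathbf p)}{E_p-E_q+i0},\qquad
\mathcal T(\mathbf q,\mathbf p)=v_{\mathbf P-\mathbf q}\langle\psi_{\mathbf q}|\Psi_{\mathbf p}\rangle.\label{LS}
\end{equation}
Thus $\mathcal T$ is the exact transition amplitude. For $p'=p$, Eq.~(\ref{bpsi}) brings it to the form familiar from \cite{LP},
\begin{equation}
\mathcal T(\mathbf p',\mathbf p)=-v_{\mathbf P-\mathbf p'}v_{\mathbf P-\mathbf p}
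\langle\psi_{\mathbf p'}|R_{\mathbf P}(E_p+1+i0)+R_{\mathbf p+\mathbf p'-\mathbf P}(E_p-1)|\psi_{\mathbf p}\rangle.\label{T}
\end{equation}
This is symmetric in $\mathbf p$ and $\mathbf p'$, because $H(\mathbf P)$ is real.

Take $X=h(\mathbf P)\Pi_{\mathbf P}$, with $h=0$ for $P>p_0$. Let $\Psi,\Psi'$ be eigenvectors of $H(\mathbf P)$ with the same energy $\mathcal E$. Put $\phi^+_{\mathbf q}=b^+_{\mathbf P-\mathbf q}\psi_{\mathbf q}$ and $\phi^-_{\mathbf q}=b_{\mathbf q-\mathbf P}\psi_{\mathbf q}$. From (\ref{L}) and (\ref{pull}),
\begin{gather}
\langle\Psi'|\mathcal L_1X|\Psi\rangle=\sum_\pm\int d\mathbf q\,h(\mathbf q)v_{\mathbf P-\mathbf q}
\bigl[\langle\Psi'|\psi_{\mathbf q}\rangle\langle\phi^\pm_{\mathbf q}|\Psi\rangle
-\langle\Psi'|\phi^\pm_{\mathbf q}\rangle\langle\psi_{\mathbf q}|\Psi\rangle\bigr],\label{me}\\
(\mathcal E-E_q\mp1)\langle\phi^\pm_{\mathbf q}|\Psi\rangle=\pm v_{\mathbf P-\mathbf q}\langle\psi_{\mathbf q}|\Psi\rangle.\label{me2}
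\end{gather}
The two terms in the bracket cancel unless the first factor in (\ref{me2}) vanishes. For the lower sign it never does. For the upper sign it vanishes only if $\mathcal E=E_p+1$ with $p<p_0$. At such energies the only open channel is one polaron and one phonon.

For these energies we use the states $\Psi_{\mathbf p}$ as a basis on the right, and their complex conjugates $\bar\Psi_{\mathbf p'}$ on the left. When (\ref{LS}) is inserted in (\ref{me}), the terms quadratic in $\mathcal T$ cancel. There remains
\begin{equation}
\langle\bar\Psi_{\mathbf p'}|\mathcal L_1X|\Psi_{\mathbf p}\rangle=\mathcal T(\mathbf p',\mathbf p)\,[h(\mathbf p)-h(\mathbf p')].
\end{equation}
This vanishes for $h=\sqrt w$, so the second term of $F_\varphi$ does not contribute. With $h=\varphi\sqrt w$, Eq.~(\ref{golden}) becomes
\begin{equation}
\langle\varphi,\hat K\varphi\rangle=\pi\int d\mathbf P\,d\mathbf p\,d\mathbf p'\,w(p)\,\delta(E_p-E_{p'})\,|\mathcal T(\mathbf p',\mathbf p)|^2\,|\varphi(\mathbf p)-\varphi(\mathbf p')|^2.
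\end{equation}

This is the quadratic form of an elastic collision integral. After the integration over $\mathbf P$, the transition rate depends only on $p$ and on the angle $\theta$ between $\mathbf p$ and $\mathbf p'$. Hence $\hat Ku=\gamma(p)u$, where
\begin{equation}
\gamma(p)=E_p'\int\frac{d\mathbf P}{(2\pi)^3}\int do'\,|f|^2(1-\cos\theta),\qquad
f=-\frac{4\pi^2p}{E'_p}\,\mathcal T .\label{gamma}
\end{equation}
Here $E'_p=dE_p/dp$, $do'$ is the solid angle element of $\mathbf p'$, and $f$ is the usual scattering amplitude.

It remains to consider $Y$ in (\ref{block}). Its main part is $\sqrt w\,(1-\Pi_{\mathbf P})(P_z-P_{f,z})\Pi_{\mathbf P}$, which contains only frequencies above the gap of $H(\mathbf P)$. This part adds $O(1)$ to $\hat C$ and $O(\sqrt N)$ to $u_{L,R}$. The rest of $Y$ has an exponentially small norm and is relaxed by the same thermal phonons, in a time of order $1/N$ or less. Both parts are negligible against the slow term, which is of order $1/\beta N$. At long times and low frequencies we thus have
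\begin{equation}
C(t)\simeq\int d\mathbf p\,w\,u^2e^{-N\gamma(p)|t|},\qquad
\mu(\omega)\simeq\beta\int d\mathbf p\,\frac{w\,u^2}{N\gamma(p)-i\omega}.\label{mu}
\end{equation}

The initial correlations enter (\ref{mu}) through the amplitude $\langle u,u\rangle\simeq1/m^*\beta$, which belongs to the dressed particle. This amplitude differs from $C(0)$, which stays finite at $T=0$ and is then carried by $Y$.

In \cite{Los16} the initial correlations produced instead a phase $e^{-i\Gamma\beta/2}$ in a term decaying at the rate $\Gamma$. This phase expresses the fact that $C(t-i\beta/2)$ is real and even. It does not change the static mobility, since the contour in $\int_{-\infty}^{\infty}C(t)\,dt$ can be shifted by $-i\beta/2$.

\section{Polaron mobility}

At low temperature we need $\gamma(p)$ for small $p$. We cannot simply expand the integrand of (\ref{gamma}) in $p$, because the amplitude becomes large at certain values of $P$. To find its form, we put $\mathbf p=\mathbf p'=0$ in (\ref{T}) but keep the energy $z$ of the first resolvent free:
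\begin{equation}
t(z)=-v_{\mathbf P}^2\langle\psi_0|R_{\mathbf P}(z)+R_{-\mathbf P}(E_0-1)|\psi_0\rangle,\qquad
z=E_0+1-\frac{\kappa^2}{2m^*}.\label{t}
\end{equation}

For $\kappa>0$ let $\xi=v_{\mathbf P}R_{\mathbf P}(z)\psi_0$, so that $dt/dz=-\|\xi\|^2$. The adjoint of (\ref{pull}) gives the exact relation
\begin{equation}
b_{\mathbf k}\xi=R_{\mathbf P-\mathbf k}(z-1)\,\bigl(v_{\mathbf P}b_{\mathbf k}\psi_0-v_{\mathbf k}\xi\bigr).
\end{equation}
For small $\mathbf q=\mathbf P-\mathbf k$ and small $\kappa$, this resolvent is dominated by the polaron pole $2m^*\Pi_0/(q^2+\kappa^2)$. By (\ref{bpsi}), the projection of the bracket on $\psi_0$ at $\mathbf k=\mathbf P$ is precisely $t$.

Thus $\xi$ has a long tail, consisting of an undistorted polaron and one distant phonon with the relative wave function $2m^*t/(q^2+\kappa^2)$. The squared norm of the tail is $4\pi^2m^{*2}t^2/\kappa$. The region where the phonon overlaps the polaron gives no $1/\kappa$ singularity. As in Bethe's argument \cite{Bethe}, it supplies only the effective-range correction. Consequently
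\[
\frac{dt}{d\kappa}=4\pi^2m^*t^2+O(\kappa).
\]
For $f_0=-4\pi^2m^*t$ this integrates to
\begin{equation}
\frac1{f_0}=-\frac1{a(P)}+\kappa+O(\kappa^2),\qquad a(P)=4\pi^2m^*\,t(E_0+1).\label{f0}
\end{equation}
The coefficient of $\kappa$ is unity for every $\alpha$. The whole structure of the polaron is contained in the scattering length $a(P)$.

The function $a(P)$ is bounded at $P\to0$. Indeed, the two terms in (\ref{t}) equal $-1$ and $+1$ at $P=0$, and by isotropy their sum is $O(P^2)$. This cancels the singularity of $v_{\mathbf P}^2$. At large $P$ both resolvents tend to $2/P^2$, so $a\propto P^{-4}$.

We use (\ref{f0}) on both sides of the threshold. Below it, a pole of $f_0$ is an eigenvalue of $H(\mathbf P)$. Let $P_j$ be a zero of $1/a(P)$, and let $\kappa'_j$ be the slope of $1/a$ there. On the side of $P_j$ where $a>0$ there is a pole at $\kappa\simeq1/a$, that is, a discrete band
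\begin{equation}
E^{(j)}(P)\simeq E_0+1-\frac{(P-P_j)^2}{2m_j},\qquad m_j=\frac{m^*}{\kappa_j'^{\,2}}.\label{end}
\end{equation}
The zeros of $1/a$ are therefore the end points at which a band touches the continuum with a horizontal tangent. For the lowest band, (\ref{end}) is the known end-point law \cite{PS}.

Above the threshold, $\kappa=-ip$. Away from the points $P_j$ we have $f=-a(P)+O(p)$. Near $P_j$ the residue of $R_{\mathbf P}$ factorizes, and the vectors $v_{\mathbf P-\mathbf p}\psi_{\mathbf p}$ in (\ref{T}) are smooth in $\mathbf p$. Therefore
\begin{equation}
f=\frac{1+c\,\hat{\mathbf P}(\mathbf p+\mathbf p')+O(p^2)}{-1/a(P)-ip+O(p^2)},\qquad \hat{\mathbf P}=\mathbf P/P,
\end{equation}
with a bounded coefficient $c$.

The terms of $|f|^2$ linear in $c$ vanish on integration over the directions of $\mathbf P$. The remaining scattering is isotropic up to $O(p^2)$, so the term with $\cos\theta$ in (\ref{gamma}) drops out. The $O(p^2)$ term in the denominator shifts the resonance by $O(p^2)$.

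A band may also cross the threshold without coupling to the $s$ wave, for example if it has nonzero angular momentum about $\mathbf P$. It then crosses with a finite slope and gives a resonance of width at most $O(p^3)$. Since the cross section at resonance is $O(p^{-2})$ and the velocity is $O(p)$, its contribution to $\gamma$ is $O(p^2)$. Collecting these facts, we obtain
\begin{equation}
\gamma(p)=\frac{2}{\pi m^*}\int_0^\infty P^2dP\,\frac{p}{a^{-2}(P)+p^2}+O(p^2).
\end{equation}

Under an integral with a smooth function,
\[
\frac{p}{x^2+p^2}=\pi\delta(x)+p\,\mathrm{Pf}\frac1{x^2}+O(p^2),
\]
where Pf denotes the finite part, i.e.\ the mean of the integrals along contours passing above and below the pole. Taking $x=1/a(P)$ and using (\ref{end}), we find
\begin{gather}
\gamma(p)=\frac{2}{m^*}\Bigl(S+\frac{M}{\pi}\,p\Bigr)+O(p^2),\label{gp}\\
S=\sum_j\frac{P_j^2}{|\kappa_j'|}=\sum_jP_j^2\sqrt{\frac{m_j}{m^*}},\qquad
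M=\mathrm{Pf}\int_0^\infty P^2a^2(P)\,dP.\label{SM}
\end{gather}

We now insert (\ref{gp}) into (\ref{mu}). For the Maxwell distribution, $\beta\langle u,u\rangle=1/m^*$, and the mean of $p$ with the weight $wu^2$ is $\frac83\sqrt{2m^*/\pi\beta}$. The static mobility is therefore
\begin{equation}
\boxed{\;\mu=\frac{\sqrt{m^*}\;e^{\beta}}{2\sum_jP_j^2\sqrt{m_j}}
\left[1-\frac{8M}{3\pi S}\sqrt{\frac{2m^*}{\pi\beta}}+O\Bigl(\frac1\beta\Bigr)\right]\;}\label{main}
\end{equation}
In the leading order the frequency dependence has the Drude form, with weight $1/m^*$ and width $2NS/m^*$.

The leading term of (\ref{main}) contains no matrix element. It depends only on the eigenvalues of $H(\mathbf P)$, which can be computed at $T=0$ without analytic continuation of a current correlator. Let $n(\epsilon)$ be the number of discrete states per unit volume lying within $\epsilon$ of the continuum. By (\ref{end}), $n(\epsilon)\simeq S\sqrt{2m^*\epsilon}/2\pi^2$, so that
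\begin{equation}
\lim_{\beta\to\infty}e^{-\beta}\mu=\lim_{\epsilon\to0}\frac{\sqrt{2m^*\epsilon}}{4\pi^2\,n(\epsilon)}.
\end{equation}

All terms of $S$ are positive. The end point $P_c$ of the lowest band, with its curvature mass $m_c$, thus gives the bound
\begin{equation}
\lim_{\beta\to\infty}e^{-\beta}\mu\le\frac{1}{2P_c^2}\sqrt{\frac{m^*}{m_c}}.
\end{equation}
It is an equality whenever there is no excited band, in particular for all sufficiently small $\alpha$ \cite{Mitrouskas}.

\section{Weak and strong coupling}

We first test (\ref{main}) against (\ref{LK}). Let $\chi_{\mathbf P}$ have unit vacuum component and solve all components of $[H(\mathbf P)-E_0-1]\chi_{\mathbf P}=0$ except the vacuum one. Denote the vacuum component of the left-hand side by $D(P)$. The pole part of $R_{\mathbf P}(E_0+1)$ is $|\chi_{\mathbf P}\rangle\langle\chi_{\mathbf P}|/D$, and $D(P_c)=0$. Since $4\pi^2P^2v_{\mathbf P}^2=\sqrt2\alpha$, Eqs.~(\ref{t}), (\ref{f0}) and (\ref{SM}) give
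\begin{equation}
S=\sqrt2\,\alpha\,m^*\,\frac{\langle\psi_0|\chi_{\mathbf P}\rangle^2}{D'(P)}\bigg|_{P=P_c}.
\end{equation}

To the first order, $E_0=-\alpha$, $m^*=1+\alpha/6$, and the vacuum component of $\psi_0$ is $1-\alpha/4$. The one-phonon components of $\psi_0$ and $\chi_{\mathbf P}$ are $-v_{\mathbf k}/(1+k^2/2)$ and $-2v_{\mathbf k}/(\mathbf P-\mathbf k)^2$. The required integrals are
\[
\int\frac{2v_{\mathbf k}^2\,d\mathbf k}{(\mathbf P-\mathbf k)^2}=\frac{\pi\alpha}{\sqrt2P},\qquad
\int\frac{2v_{\mathbf k}^2\,d\mathbf k}{(1+k^2/2)(\mathbf P-\mathbf k)^2}\bigg|_{P=\sqrt2}=\frac{\pi\alpha}{4}.
\]
Hence
\begin{align}
D&=\frac{P^2}2-1+\alpha-\frac{\pi\alpha}{\sqrt2P},& P_c&=\sqrt2\Bigl(1+\frac{\pi-2}4\alpha\Bigr),\nonumber\\
D'(P_c)&=\sqrt2\Bigl(1+\frac{\pi-1}2\alpha\Bigr),& \langle\psi_0|\chi_{\mathbf P}\rangle&=1+\frac{\pi-1}4\alpha .
\end{align}
The corrections to the overlap and to $D'$ cancel, so $S=\alpha m^*[1+O(\alpha^2)]$. This reproduces both terms of (\ref{LK}).

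Next we find the $\sqrt T$ term. In the lowest order, (\ref{t}) and (\ref{f0}) give $a(P)=\sqrt2\alpha/(1-P^4/4)$. The principal value of $\int_0^\infty x^2dx/(x^4-y)$ is $\pi/4y^{1/4}$. Differentiating it at $y=1$, we obtain
\begin{equation}
M=4\sqrt2\,\alpha^2\,\mathrm{Pf}\int_0^\infty\frac{x^2dx}{(x^4-1)^2}=-\frac{\pi\alpha^2}{2\sqrt2}.\label{M}
\end{equation}

For completeness we add the term of order $1/\beta$ at $\alpha\to0$, which belongs to the ordinary Boltzmann theory \cite{HS,Langreth}. In this limit a collision is an absorption $\mathbf p\to\mathbf P$, with $P^2=p^2+2$, followed by an emission $\mathbf P\to\mathbf p'$. The absorption rate is
\[
2\alpha N\,\frac{\sqrt2}{p}\,\mathrm{arsinh}\frac{p}{\sqrt2}\simeq2\alpha N\Bigl(1-\frac{p^2}{12}\Bigr).
\]
Each step has the angular weight $v^2$, with mean cosine $\sqrt2p/3+O(p^3)$. The mean of $\cos\theta$ is thus $2p^2/9$, and $\gamma\simeq2\alpha(1-11p^2/36)$. The mean of $p^2$ with the weight $wu^2$ is $5/\beta$. Together with (\ref{main}) and (\ref{M}), this gives
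\begin{equation}
\mu=\frac{e^\beta}{2\alpha}\left[1-\frac\alpha6+\frac{4\alpha}{3\sqrt{\pi\beta}}+\frac{55}{36\beta}
+O\Bigl(\alpha^2,\frac\alpha\beta,\frac1{\beta^2}\Bigr)\right].\label{weak}
\end{equation}
The third term is the leading thermal correction at fixed $\alpha$. It has the sign opposite to the Langreth--Kadanoff term $-\alpha/6$, and exceeds it in magnitude for $\beta<64/\pi\approx20$.

The same picture explains the factor of three. After the absorption alone, the mean electron momentum is $\sqrt2(\sqrt2/3)\mathbf p=\frac23\mathbf p$. Counting only this step gives the rate $\frac23\alpha N$ of \cite{Los16,Los84,SB}. However, the phonon is re-emitted in a time of order $1/\alpha$, much shorter than the relaxation time $1/\alpha N$. The re-emission removes the remaining two thirds of the momentum, so the rate that determines the static mobility is $2\alpha N$.

Finally, consider $\alpha\gg1$ in the leading order of the adiabatic approximation. The polaron has the Landau--Pekar mass $m^*=m_0\alpha^4$ and the electron density $\alpha^3\nu(\alpha r)$, where $m_0$ and $\nu$ do not depend on $\alpha$. For $P\gg\alpha$ the recoil energy $P^2/2$ exceeds the electron binding energy. The phonon then acts on the electron as a point potential of strength $-(2\pi)^3\,4v_{\mathbf P}^2/P^2=-8\sqrt2\pi\alpha/P^4$. Averaging over the density, we get the radial equation for the relative motion in the variable $y=\alpha r$:
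\begin{equation}
-\eta''-g\,\nu(y)\,\eta=-\frac{\kappa^2}{\alpha^2}\,\eta,\qquad g=\frac{16\sqrt2\,\pi m_0\alpha^6}{P^4}.
\end{equation}

Let $g_n$ be the value of $g$ at which the $n$th $s$ level appears. Let $\eta_n$ be the zero-energy solution with $\eta_n(0)=0$ and $\eta_n(\infty)=1$, and put $c_n=g_n\int_0^\infty\nu\eta_n^2\,dy$. The corresponding end point lies at $P_n\propto\alpha^{3/2}$, which is consistent with $P\gg\alpha$. The Hellmann--Feynman formula gives $|\kappa_n'|=4\alpha c_n/P_n$, so this point contributes to $S$ the amount
\begin{equation}
S_n=\frac1{4c_n}\Bigl(\frac{16\sqrt2\,\pi m_0}{g_n}\Bigr)^{3/4}\alpha^{7/2}.
\end{equation}
The coefficient of $e^\beta$ in the mobility therefore falls at least as fast as $\alpha^{-7/2}$. In the oscillator-model formula of \cite{Kadanoff} it instead grows exponentially with $\alpha^2$. We expect $\alpha^{-7/2}$ to be the actual law, but we have not estimated the other end points. This estimate only illustrates (\ref{main}); in view of \cite{VME}, we claim no priority for the exponent.

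\section{Conclusion}

We have obtained the exact homogeneous equation (\ref{exact}) for the slow part of the polaron correlation function in the Gibbs state. Its kernel is proportional to the thermal phonon number, so at low temperature it can be evaluated without assuming weak coupling. Under the assumptions listed in the Introduction, the mobility is given by (\ref{main}). The coefficient of $e^\beta$ is determined by the polaron mass and by the positions and curvatures of the band end points. The first correction is proportional to $\sqrt T$ and is determined by the polaron--phonon scattering length. At weak coupling we recover the Langreth--Kadanoff formula and extend it to (\ref{weak}). A mathematical bound on the neglected terms of the kernel is not given here.

\end{document}
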